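\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exple}[theo]{Example}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rQ}{{\rm Q}}
\newcommand{\rE}{{\rm E}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Capa}{{\rm Cap}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Polar sets of Galton-Watson trees]{Polar sets of Galton-Watson
trees with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a super-critical Galton-Watson tree whose vertices carry
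independent labels. A set of sequences is polar if a.s. none of its
elements is read along a ray. Pemantle and Peres (1995) proved that the
polar sets depend only on the mean of the offspring distribution when its
variance is finite, and Pemantle (1997) proved that this fails when the
variance is infinite. We classify the trees without any assumption on the
variance: under the $L\log L$ condition, two Galton-Watson trees have a.s.
the same polar sets if and only if their survival probabilities under
Bernoulli percolation are within a constant factor of each other. The main
step is that the quenched and annealed hitting probabilities are a.s.
comparable, uniformly over all Borel sets, if and only if the $L\log L$
condition holds. For the annealed polar sets, the classification only
requires a finite mean. For power law tails, we also describe the polar
sets by a non-linear capacity.
\end{abstract}

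\maketitle

\section{Introduction}

The question of the polar sets of a tree goes back to Dubins and Freedman
\cite{df}. One puts independent uniform labels on the vertices of an
infinite tree, and reads a sequence of labels along each ray. A set of
sequences is polar if a.s. none of its elements is read. For example,
extinction of a percolation whose parameter depends on the generation, or
of a branching random walk killed at a barrier, means that some set is
polar. Evans \cite{e} characterized the polar sets of a regular tree by a
capacity, see also Lyons \cite{l} for percolation on a general tree.

Pemantle and Peres \cite{pp95} call two trees equipolar if they have the
same polar sets. They proved that two infinite Galton-Watson trees with the
same mean and with finite variances are a.s. equipolar. The negligible
event does not depend on the set, which may thus be chosen after looking at
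the trees. Pemantle \cite{p97} then showed that the assumption on the
variance can not be removed: a tree with infinite variance has strictly more
polar sets than a tree with the same mean and finite variance. We refer to
\cite{p95} for a survey. These results leave open the comparison of two
trees with infinite variance. To our knowledge, it was not even known
whether two independent copies of such a tree are equipolar.

In this paper, we solve this problem for all the offspring distributions
which satisfy the $L\log L$ condition of Kesten and Stigum \cite{ks}. The
mean has to be replaced by a finer invariant, the order of magnitude of the
percolation function. The annealed comparison is done in Section
\ref{sec:annealed}. Section \ref{sec:words} gathers estimates on the number
of vertices whose ancestors have given degrees. They are used in Section
\ref{sec:quenched} to go from annealed to quenched statements. Examples and
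a capacity criterion are given in Section \ref{sec:heavy}.

Let us describe the results in more detail. For a tree $T$ and a Borel set
$B\subset[0,1]^\N$, let $\rP(T;B)$ be the probability that some ray of $T$
has its sequence of labels in $B$. Let $\Gamma$ be a Galton-Watson tree with
offspring distribution $p$ and mean $m>1$. We set:
\[
u_p(B)=\E[\rP(\Gamma;B)]
\quad\text{and}\quad
\theta_p(\pi)=u_p\big([0,\pi]^\N\big)\quad\text{for $\pi\in[0,1]$.}
\]
Thus $\theta_p(\pi)$ is the probability that the cluster of the root is
infinite when each vertex is kept with probability $\pi$. In the terminology
of Aldous and Pitman \cite{ap}, $\theta_p$ is the distribution function of
the ascension time of the pruned tree. We show in Proposition
\ref{prop:extremal} that Bernoulli percolation is extremal: if
$c\,\theta_p\leq\theta_{\tilde p}$, then $c\,u_p(B)\leq u_{\tilde p}(B)$
for all $B$. In Theorem \ref{theo:annealed} we get that, for finite means,
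$u_p$ and $u_{\tilde p}$ vanish on the same sets if and only if
$\theta_p\asymp\theta_{\tilde p}$.

Our main result is Theorem \ref{theo:quenched}. If
$\sum_k p_k\,k\log k<+\infty$, then a.s. on non-extinction there are finite
positive constants $r(\Gamma)$ and $R(\Gamma)$ such that:
\[
r(\Gamma)\,u_p(B)\leq \rP(\Gamma;B)\leq R(\Gamma)\,u_p(B)
\quad\text{for all Borel sets $B$.}
\]
The $L\log L$ condition is necessary for this to hold. We deduce in
Corollary \ref{cor:equipolar} that, under this condition, two infinite
Galton-Watson trees are a.s. equipolar if
$\theta_p\asymp\theta_{\tilde p}$, and a.s. not equipolar otherwise. We also
determine when the polar sets of one tree are all polar for the other. This
contains the results of \cite{pp95} and \cite{p97} quoted above. Having the
same mean and comparable tails is enough for equipolarity in the case of
power laws, but not in general, see Example \ref{ex:log}. If the mean is
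finite and the $L\log L$ condition fails, we only get the annealed
classification; we do not know whether the quenched polar sets are then a.s.
deterministic.

As in \cite{e,l,pp95}, the lower bound on $\rP(\Gamma;B)$ comes from a second
moment, here with weights depending on the degrees. For the upper bound,
Pemantle and Peres compare $\Gamma$ with a spherically symmetric tree having
the same generation sizes, by the convexity argument of \cite{pp94}. This
comparison does not see the large degrees. We use instead a change of measure
on the labels which depends on those degrees, and we compute its entropy.

Finally, when the tail of $p$ is of order $k^{-\alpha}$ with
$\alpha\in(1,2)$, we prove in Theorem \ref{theo:capacity} that
$\rP(\Gamma;B)$ is comparable to an $L^\alpha$ capacity of $B$. This answers
the question of Dubins and Freedman for those trees.

\section{Labeled trees and the trees obtained by pruning}
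\label{sec:prelim}

\subsection{Notations}
We set $\N=\{0,1,\ldots\}$. We write $f\asymp h$ if $cf\leq h\leq f/c$ for
some constant $c>0$, and $h^{\circ n}$ for the $n$-th iterate of $h$. For
finite sequences, $|\sigma|$ is the length of $\sigma$, $\sigma|_j$ its
prefix of length $j$, $\sigma\tau$ the concatenation, and $\emptyset$ the
empty sequence.

Trees are rooted and locally finite. For a vertex $v$ of a tree $T$, we
denote by $|v|$ its generation, by $k_v$ its number of children, by $T_v$
the sub-tree rooted at $v$, and by $v_0,\ldots,v_{|v|}=v$ its ancestors. A
ray is an infinite line of descent from the root.

\subsection{Hitting probabilities}
\label{sec:hitting}
Let $(U_v,v\in T)$ be independent and uniform on $[0,1]$ under $\rP$. Any
distribution on a Polish space is an image of the uniform one, so this is no
restriction. We denote by $w(v)=(U_{v_0},\ldots,U_{v_{|v|-1}})$ the labels of
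the strict ancestors of $v$. The sequences of labels read along the rays form
a random compact subset of $\Omega=[0,1]^\N$. For a Borel set
$B\subset\Omega$, let $\rP(T;B)$ be the probability that this compact set
meets $B$. We say that $B$ is polar for $T$ if $\rP(T;B)=0$.

According to Choquet's capacitability theorem, see Chapter 1 of \cite{m}, the
event that a random compact set meets a Borel set $B$ is measurable after
completion, and its probability is the supremum of the hitting probabilities
of the compact subsets of $B$. We say that a Borel set has depth $N$ if it
only depends on the first $N$ coordinates; we then also see it as a subset
of $[0,1]^N$. A compact set $B$ is the decreasing limit of the compact sets of
finite depth generated by its projections, and their hitting probabilities
decrease to that of $B$. Therefore, an inequality between constant multiples
of two hitting probabilities holds for all Borel sets as soon as it holds for
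the sets of finite depth.

If $B$ has depth $N$ and $w\in[0,1]^n$ with $n\leq N$, then
$B_w=\{x\in\Omega;\, wx\in B\}$ has depth $N-n$.

\subsection{Galton-Watson trees}
\label{sec:GW}
Let $\xi$ have distribution $p=(p_k,k\in\N)$, and let $\Gamma$ be under $\P$
a Galton-Watson tree with offspring distribution $p$. We shall consider the
following conditions:
\begin{enumerate}
\item[(H1)] The mean $m=\E[\xi]$ belongs to $(1,+\infty)$.
\item[(H2)] The $L\log L$ condition holds: $\E[\xi\log^+\xi]<+\infty$.
\end{enumerate}
We set $u_p(B)=\E[\rP(\Gamma;B)]$, and we say that $B$ is $p$-polar if
$u_p(B)=0$. We also set:
\[
g(s)=\E\big[1-(1-s)^\xi\big],\quad s\in[0,1].
\]
The function $g$ is increasing, concave and $m$-Lipschitz, with $g(0)=0$.

Let $s_\infty>0$ be the probability that $\Gamma$ is infinite. Conditionally
on this event, the union of the rays of $\Gamma$ is a Galton-Watson tree. Its
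offspring distribution $p^*$ is that of a binomial variable with parameters
$(\xi,s_\infty)$ conditioned to be positive, see Section I.12 of \cite{an}.
Thus $p^*$ has mean $m$, it is associated with the function
$g(s_\infty s)/s_\infty$, and $u_p=s_\infty u_{p^*}$. By Jensen's inequality,
$p^*$ satisfies (H2) if and only if $p$ does. So, \emph{in the proofs of the
theorems and of Proposition \ref{prop:extremal}, and in the lemmas of Sections
\ref{sec:annealed} to \ref{sec:quenched}, we assume without loss of generality
that $p_0=0$}. We then have $g(1)=1$ and $g(s)>s$ on $(0,1)$.

Let $B$ have depth $N$ and write $u(w)=u_p(B_w)$. The branching property
gives, as $p_0=0$:
\begin{equation}
\label{eq:u}
u(w)=\ind_B(w)\ \text{ if $|w|=N$,}
\qquad
u(w)=\int_0^1 g(u(wx))\,dx\ \text{ if $|w|<N$.}
\end{equation}

The next estimate is classical.

\begin{lem}
\label{lem:iter}
Assume (H1-2). There exists $c_p>0$ such that, for any non-decreasing
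function $h$ from $[0,1]$ to $[0,1]$ satisfying
$ms-s\,\E[\xi\min(\xi s,1)]\leq h(s)\leq ms$, we have:
\[
h^{\circ n}(s)\geq c_p\min(1,m^ns)\quad\text{for all $n\in\N$, $s\in[0,1]$.}
\]
This applies in particular to $h=g$.
\end{lem}

\begin{proof}
Set $\chi(s)=\E[\xi\min(\xi s,1)]/m$. By (H2), there exists $J$ such that
$\sum_{j\geq J}\chi(m^{-j})\leq 1/2$. If $s\leq m^{-n-J}$, then
$h^{\circ i}(s)\leq m^{i-n-J}$ for $i<n$, and thus:
\[
h^{\circ n}(s)\geq m^ns\prod_{i<n}\big(1-\chi(m^{i-n-J})\big)\geq m^ns/2.
\]
By monotonicity, the result holds with $c_p=m^{-J}/2$.
\end{proof}

\subsection{Pruning and product sets}
We call product set a set of the form $\prod_{n\in\N}[0,\pi_n]$ with
$\pi_n\in[0,1]$. It is hit if the cluster of the root is infinite when each
vertex of generation $n$ is kept with probability $\pi_n$. For a finite
sequence $\boldsymbol\pi=(\pi_0,\ldots,\pi_{n-1})$, we set:
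\[
\Phi_{\boldsymbol\pi}=(\pi_0g)\circ\cdots\circ(\pi_{n-1}g).
\]
This function is concave, non-decreasing and vanishes at $0$. By
\eqref{eq:u}, the product set obtained by completing $\boldsymbol\pi$ with
$1$'s is hit with annealed probability $\Phi_{\boldsymbol\pi}(1)$. The
percolation function is defined by:
\[
\theta_p(\pi)=u_p\big([0,\pi]^\N\big).
\]
It is the largest fixed point of $\pi g$, and it is positive if and only if
$\pi>1/m$.

\section{Annealed hitting probabilities}
\label{sec:annealed}

In this section $p$ and $\tilde p$ are two offspring distributions satisfying
(H1). The objects associated with $\tilde p$ are written with a tilde.

\begin{prop}
\label{prop:extremal}
Let $c>0$. If $c\,\theta_p\leq\theta_{\tilde p}$ on $[0,1]$, then we have
$c\,u_p(B)\leq u_{\tilde p}(B)$ for all Borel sets $B$.
\end{prop}

\begin{proof}
The reduction of Section \ref{sec:GW} multiplies $u_p$ and $\theta_p$ by the
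same constant, so we can assume $p_0=\tilde p_0=0$. Taking $\pi=1$ gives
$c\leq 1$. Let $s\in(0,1]$ and $\pi=s/g(s)$. Since $s$ is a fixed point of
$\pi g$, we have $cs\leq c\,\theta_p(\pi)\leq\theta_{\tilde p}(\pi)$. By
concavity, $\pi\tilde g(t)\geq t$ for $t\leq\theta_{\tilde p}(\pi)$. With
$t=cs$, we get:
\[
\tilde g(cs)\geq c\,g(s).
\]
A backward induction in \eqref{eq:u} then gives $\tilde u(w)\geq c\,u(w)$ for
any set of finite depth. Use Section \ref{sec:hitting} to conclude.
\end{proof}

The next theorem shows that the polar sets determine $\theta_p$ up to a
bounded factor.

\begin{theo}
\label{theo:annealed}
Let $p$ and $\tilde p$ satisfy (H1). The following properties are equivalent:
\begin{itemize}
\item[(i)] $\theta_p\asymp\theta_{\tilde p}$.
\item[(ii)] $u_p\asymp u_{\tilde p}$ on the Borel sets.
\item[(iii)] A Borel set is $p$-polar if and only if it is $\tilde p$-polar.
\item[(iv)] A product set is $p$-polar if and only if it is $\tilde p$-polar.
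\end{itemize}
If furthermore $p$ satisfies (H2) and there is no $c>0$ such that
$c\,\theta_p\leq\theta_{\tilde p}$, then there exists a product set which is
$\tilde p$-polar and not $p$-polar.
\end{theo}

The proof uses the following Lemma. We define $t_n\in(0,1)$ by
$g^{\circ n}(t_n)=1/2$. Notice that $t_n$ decreases to $0$ and that
$t_{n+1}\geq t_n/m$.

\begin{lem}
\label{lem:converse}
Assume that every $\tilde p$-polar product set is $p$-polar. Then there exists
$c>0$ such that:
\[
t_n\geq c\,\tilde t_n\ \text{ for all $n\in\N$,}
\quad\text{and}\quad
\theta_{\tilde p}\geq c\,\Big(\inf_{n\in\N}\tilde t_n/t_n\Big)\,\theta_p.
\]
\end{lem}

\begin{proof}
We first check that there exists $\eta>0$ such that, for all finite sequences
$\boldsymbol\pi$:
\begin{equation}
\label{eq:eta}
\Phi_{\boldsymbol\pi}(1)\geq 1/2
\quad\Longrightarrow\quad
\tilde\Phi_{\boldsymbol\pi}(1)\geq\eta.
\end{equation}
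Assume this is false, and let $\ell\geq1$ be such that
$g^{\circ\ell}(1/4)\geq 1/2$. We build an infinite sequence by concatenating
blocks $\boldsymbol\pi^1,\boldsymbol\pi^2,\ldots$, each of them preceded by
$\ell$ terms equal to $1$. If $L_i$ is the number of terms before the $i$-th
block, we choose this block such that $\Phi_{\boldsymbol\pi^i}(1)\geq 1/2$ and
$\tilde\Phi_{\boldsymbol\pi^i}(1)\leq\tilde m^{-L_i}/i$. Let $B$ be the
corresponding product set. Since $\tilde g(s)\leq\tilde ms$, we have
$u_{\tilde p}(B)\leq 1/i$ for all $i$, so $B$ is $\tilde p$-polar. By
concavity $\Phi_{\boldsymbol\pi^i}(1/2)\geq 1/4$, so
$g^{\circ\ell}\circ\Phi_{\boldsymbol\pi^i}$ maps $[1/2,1]$ into itself. As $B$
is compact, we get $u_p(B)\geq1/2$. This contradiction proves \eqref{eq:eta}.

Let $j$ be such that $\tilde g^{\circ j}(\eta)\geq 1/2$. For all $n\in\N$ and
$t\in[0,1]$, we have:
\begin{equation}
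\label{eq:t}
\tilde g^{\circ n}(t)\geq\eta
\quad\Longrightarrow\quad
t\geq\tilde t_{n+j}\geq\tilde m^{-j}\,\tilde t_n.
\end{equation}
Apply \eqref{eq:eta} to the sequence made of $n$ terms equal to $1$ followed
by $t_n$. With \eqref{eq:t}, this gives $t_n\geq\tilde m^{-j}\tilde t_n$.

Now let $\pi$ be such that $\theta_p(\pi)>0$, and let $n$ be the smallest
integer such that $t_n\leq\theta_p(\pi)$. Then $\theta_p(\pi)\leq 2m\,t_n$.
Apply \eqref{eq:eta} to the sequence made of $n$ terms equal to $1$ followed
by $L$ terms equal to $\pi$, and let $L$ go to infinity. We get
$\tilde g^{\circ n}(\theta_{\tilde p}(\pi))\geq\eta$. By \eqref{eq:t}:
\[
\theta_{\tilde p}(\pi)\geq\tilde m^{-j}\,\tilde t_n
\geq\frac{\tilde m^{-j}}{2m}\,\frac{\tilde t_n}{t_n}\,\theta_p(\pi).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:annealed}]
Proposition \ref{prop:extremal} gives that (i) implies (ii). Clearly (ii)
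implies (iii), which implies (iv). Assume (iv). The first part of Lemma
\ref{lem:converse}, with $p$ and $\tilde p$ exchanged, gives
$\inf_n\tilde t_n/t_n>0$. Its second part then gives
$c\,\theta_p\leq\theta_{\tilde p}$ for some $c>0$. By symmetry, we get (i).

For the last assertion, assume that $p$ satisfies (H2) and that every
$\tilde p$-polar product set is $p$-polar. If $\tilde m>m$, then
$c\,\theta_p\leq\theta_{\tilde p}$ with $c=\theta_{\tilde p}(1/m)>0$. If
$\tilde m\leq m$, then $\tilde t_n\geq m^{-n}/2$. Let $j$ be such that
$g^{\circ j}(c_p)\geq1/2$. By Lemma \ref{lem:iter}, we have
$t_{n+j}\leq m^{-n}$. Thus $\inf_n\tilde t_n/t_n>0$, and Lemma
\ref{lem:converse} gives again $c\,\theta_p\leq\theta_{\tilde p}$ for some
$c>0$.
\end{proof}

\begin{rem}
In \cite{pp95} the root has no label, which amounts to considering only sets
that do not depend on the first coordinate. The product set built in Lemma
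\ref{lem:converse} is of this kind, so the classification is the same with both
conventions.
\end{rem}

\section{Study of the ancestral degrees}
\label{sec:words}

We assume (H1-2) and $p_0=0$. We shall record the large degrees met along the
ancestral lines, as long as there are not too many of them.

\subsection{Admissible words}
We define $\ep>0$ by $m=\expp{20\ep}$. Let $K$ be a large integer. From now on,
$C$ denotes a finite constant depending only on $p$, and $C_K$ a finite constant
depending only on $p$ and $K$. Both may change from line to line.

The letter of a vertex $v$ is $a(v)=1$ if $k_v\leq K$, and $a(v)=k_v$
otherwise. The alphabet is $\ca=\{1\}\cup\{k>K;\,p_k>0\}$. For $a\in\ca$, let
$E_a$ be the event that a vertex with $\xi$ children has letter $a$, and set:
\[
q_a=\P(E_a),\quad m_a=\E[\xi\ind_{E_a}],\quad
e_a=\E[\xi(\xi-1)\ind_{E_a}]\quad\text{and}\quad d_a=m_a/q_a.
\]
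The cost of a letter is $c(1)=0$, and $c(a)=\log(a/p_a)$ for $a>K$. We set:
\[
\gamma=\sum_{a\in\ca,\,a>K}m_a\,c(a).
\]
The series $\sum_kkp_k\log(k/p_k)$ converges: use (H2) for the terms with
$p_k\geq k^{-4}$, and notice that the other terms are $O(k^{-3}\log k)$.
Therefore $\gamma$ goes to $0$ as $K$ goes to infinity. We always take $K$
large enough so that:
\begin{equation}
\label{eq:K}
K\geq\max(3,m,1/\ep),\quad q_1\geq 1/2,\quad m_1\geq m\expp{-\ep}
\quad\text{and}\quad \gamma\leq\min(\ep/12,1/3).
\end{equation}
Notice that $1\leq d_1\leq m$, and that $d_a=a>m$ and $c(a)\geq\max(1,\ep)$
for $a>K$.

For a word $\sigma=(a_0,\ldots,a_{n-1})\in\ca^n$, we set:
\[
m_\sigma=\prod_{i<n}m_{a_i},\quad c(\sigma)=\sum_{i<n}c(a_i)
\quad\text{and}\quad\Delta(\sigma)=\ep|\sigma|-c(\sigma).
\]
We say that $\sigma$ is admissible if $\Delta(\sigma|_j)\geq0$ for all
$j\leq|\sigma|$. We write $1^n$ for the word made of $n$ letters $1$, and we
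set $n_0=\lfloor\ep^{-1}\log K\rfloor$.

\begin{lem}
\label{lem:words}
Let $n\in\N$.
\begin{itemize}
\item[(i)] There are at most $\expp{2\ep n}$ admissible words of length $n$. If
$n\leq n_0$, the only one is $1^n$.
\item[(ii)] If $a$ is a letter of an admissible word of length $n$, then
$a\leq\expp{\ep n}$. If $n>n_0$, we also have $K\leq\expp{\ep n}$.
\item[(iii)] If $\tau$ is made of consecutive letters of an admissible word of
length $n$, then $m_\tau\geq m^{|\tau|}\expp{-2\ep n}$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\sum_{\sigma\in\ca^n}\expp{-c(\sigma)}\leq(1+1/K)^n\leq\expp{\ep n}$,
and each admissible word contributes at least $\expp{-\ep n}$ to this sum. For
$a>K$, we have $c(a)\geq\log a>\log K$. This gives (i) and (ii). For (iii), use
$m_1\geq m\expp{-\ep}$, and $m_a=a^2\expp{-c(a)}\geq m\expp{-c(a)}$ for $a>K$.
\end{proof}

\subsection{Random words}
We say that a random word, finite or infinite, is moderate if for all words
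$\sigma$ and all letters $a>K$, the probability that it begins with $\sigma a$
is at most $3m_a$ times the probability that it begins with $\sigma$.

\begin{lem}
\label{lem:moderate}
Consider a moderate random word.
\begin{itemize}
\item[(i)] With probability at least $1/2$, all its prefixes $\sigma$ satisfy
$c(\sigma)\leq\ep|\sigma|/2$, and are therefore admissible.
\item[(ii)] If $I$ is an interval of length $L\geq\ep$, the mean number of its
prefixes $\sigma$ such that $\Delta(\sigma)\in I$ is at most $6L/\ep$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\sum_{a>K}3m_a\leq3\gamma\leq1$. So we can couple the word with an
i.i.d. sequence of letters, each equal to $a>K$ with probability $3m_a$ and to
$1$ otherwise, in such a way that each letter $a>K$ of the word appears at the
same place in the sequence. The costs $Y_i$ of the i.i.d. letters have mean
$3\gamma$. The maximal inequality for the backward martingale of their averages
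gives:
\[
\P\Big(\sup_{j\geq1}\frac{Y_1+\cdots+Y_j}{j}>\frac\ep2\Big)
\leq\frac{6\gamma}{\ep}\leq\frac12.
\]
This proves (i).

Set $M=\lfloor2L/\ep\rfloor+1$. Conditionally on a prefix $\sigma$ with
$\Delta(\sigma)\in I$, the rest of the word is moderate. By (i), with
conditional probability at least $1/2$, no prefix of length at least
$|\sigma|+M$ has its value of $\Delta$ in $I$. The mean number in (ii) is thus
at most $M\sum_{i\geq0}2^{-i}\leq6L/\ep$.
\end{proof}

\subsection{Number of vertices with a given word}
The word of a vertex $v$ is the sequence of the letters of its strict
ancestors, $\sigma(v)=(a(v_0),\ldots,a(v_{|v|-1}))$. Let $Z(\sigma)$ be the
number of vertices of $\Gamma$ with word $\sigma$. Its mean is $m_\sigma$, and
we set $W(\sigma)=Z(\sigma)/m_\sigma$. We have:
\[
W(\sigma a)-W(\sigma)=\frac1{m_\sigma}\sum_{v;\,\sigma(v)=\sigma}
\Big(\frac{k_v\ind_{\{a(v)=a\}}}{m_a}-1\Big).
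\]
Conditionally on the tree up to generation $|\sigma|$, the terms are
independent and centered. So $W$ is a martingale along any given word, and:
\begin{equation}
\label{eq:incr}
\E\big[(W(\sigma a)-W(\sigma))^2\big]\leq\frac{\max(a,K)}{m_{\sigma a}}\cdot
\end{equation}
With $\sigma$ ranging over the admissible words, we set:
\[
W_*=\inf_\sigma W(\sigma),\quad W^*=\sup_\sigma W(\sigma)
\quad\text{and}\quad W^{**}=\sup_{|\sigma|>n_0}W(\sigma).
\]

\begin{lem}
\label{lem:W}
We have $\E[W^{**}]\leq C$ and $\E[W^*]\leq C_K$. For $K$ large enough, we have
$\P(W_*>0)>0$.
\end{lem}

\begin{proof}
Let $\delta_n$ be the maximum of $|W(\sigma a)-W(\sigma)|$ over the admissible
words $\sigma a$ of length $n$. For $n>n_0$, \eqref{eq:incr} and Lemma
\ref{lem:words} give $\E[\delta_n^2]\leq m^{-n}\expp{5\ep n}=\expp{-15\ep n}$.
Thus $\delta=\sum_{n>n_0}\delta_n$ satisfies $\E[\delta]\leq CK^{-7}$. An
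admissible word $\sigma$ with $|\sigma|>n_0$ begins with $1^{n_0}$, so that:
\[
|W(\sigma)-W(1^{n_0})|\leq\delta.
\]
This gives $\E[W^{**}]\leq C$, and then $\E[W^*]\leq n_0+1+C$.

By \eqref{eq:incr}, we have
$\E[W(1^{n_0})^2]\leq1+K\sum_{i\geq1}m_1^{-i}\leq CK$. The Paley-Zygmund
inequality gives $\P(W(1^{n_0})\geq1/2)\geq1/(CK)$, whereas
$\P(\delta>1/4)\leq CK^{-7}$. So, for large $K$, the event
$\{W(1^{n_0})\geq1/2,\ \delta\leq1/4\}$ has positive probability. On this event
we also have $W(1^n)>0$ for $n\leq n_0$, and thus $W_*>0$.
\end{proof}

We need a similar bound for pairs of vertices. Consider two admissible words
$\tau a\sigma$ and $\tau a\sigma'$, where $a$ is a letter. Let
$V(\tau a;\sigma,\sigma')$ be the number of ordered pairs of vertices with those
two words whose most recent common ancestor is in generation $|\tau|$, divided
by its mean. If $W_v$ denotes the function $W$ computed in $\Gamma_v$, we have:
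\begin{equation}
\label{eq:V}
V(\tau a;\sigma,\sigma')=\frac{1}{m_\tau e_a}
\sum_{z;\,\sigma(z)=\tau,\,a(z)=a}\ \sum_{v\neq v'}W_v(\sigma)\,W_{v'}(\sigma'),
\end{equation}
where $v$ and $v'$ range over the children of $z$. Let $V^*$ be the supremum of
$W^*$ and of all the variables \eqref{eq:V} with $|\sigma|=|\sigma'|$.

\begin{lem}
\label{lem:V}
We have $V^*<+\infty$ a.s.
\end{lem}

\begin{proof}
We go from $W(\tau)$ to $V(\tau a;\emptyset,\emptyset)$, and then to
$V(\tau a;\sigma,\sigma')$ by adding one letter alternately to each of the two
words. We say that a step has rank $n$ if the word it creates has total length
$n$. There are at most two steps of each rank. Consider a step of rank $n$. By
Lemma \ref{lem:words}, the degrees involved are at most $D=K\expp{\ep n}$. Notice
that $q_a\leq m_a\leq Ce_a$, since $e_1\geq m_1-1$.

For the first step, the argument leading to \eqref{eq:incr} gives:
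\[
\E\big[(V(\tau a;\emptyset,\emptyset)-W(\tau))^2\big]
\leq\frac{D^2}{m_\tau e_a}\leq C_K\expp{-16\ep n}.
\]
Now assume the step replaces $\sigma$ by $\sigma a'$. The increment is given by
\eqref{eq:V} with $W_v(\sigma a')-W_v(\sigma)$ instead of $W_v(\sigma)$. By
\eqref{eq:incr} and Lemma \ref{lem:words} (iii), this factor has second moment at
most $D/m_{\sigma a'}$, and the independent factor $W_{v'}(\sigma')$ has second
moment at most $CD\expp{2\ep n}$. Conditionally on the tree up to generation
$|\tau|+1$, the contributions of the different vertices $z$ are independent and
centered, and each is a sum of at most $D^2$ terms. The second moment of the
increment is therefore at most:
\[
\frac{m_\tau q_a}{(m_\tau e_a)^2}\,D^4\,\frac{D}{m_{\sigma a'}}\,CD\expp{2\ep n}
\leq\frac{C_K\expp{8\ep n}}{m_{\tau a\sigma a'}}\leq C_K\expp{-10\ep n}.
\]
There are at most $Cn\expp{4\ep n}$ possible steps of rank $n$. So the largest
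increment of rank $n$ has mean at most $C_K\sqrt n\,\expp{-3\ep n}$, which is
summable. Then use that $W^*$ is a.s. finite.
\end{proof}

\section{Quenched hitting probabilities}
\label{sec:quenched}

We now compare $\rP(\Gamma;B)$ with its mean, for all the sets $B$ at once.

\begin{theo}
\label{theo:quenched}
Let $p$ satisfy (H1).
\begin{itemize}
\item[(i)] If (H2) holds, there exist an integrable random variable
$R(\Gamma)$ and a random variable $r(\Gamma)$, a.s. positive on
$\{\Gamma\text{ is infinite}\}$, such that a.s., for all Borel sets $B$:
\[
r(\Gamma)\,u_p(B)\leq\rP(\Gamma;B)\leq R(\Gamma)\,u_p(B).
\]
\item[(ii)] If (H2) fails, then a.s. the infimum of $\rP(\Gamma;B)/u_p(B)$ over
the sets $B$ with $u_p(B)>0$ is zero.
\end{itemize}
\end{theo}

\begin{proof}
According to Sections \ref{sec:hitting} and \ref{sec:GW}, we can assume that
$p_0=0$ and consider only sets of finite depth. The lower bound in (i) is then
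Lemma \ref{lem:lower}, and the upper bound follows from Lemmas \ref{lem:y-u} and
\ref{lem:upper}.

For (ii), take $B=\{x\in\Omega;\,x_n\leq t\}$ and let $Z_n$ be the size of
generation $n$. We have $\rP(\Gamma;B)=1-(1-t)^{Z_n}$ and
$u_p(B)=g^{\circ n}(t)$. Their ratio converges to $Z_n/m^n$ as $t$ goes to $0$.
By the Kesten-Stigum theorem \cite{ks}, $Z_n/m^n$ converges a.s. to $0$ when (H2)
fails.
\end{proof}

Together with Proposition \ref{prop:extremal} and the last part of Theorem
\ref{theo:annealed}, this gives the classification.

\begin{cor}
\label{cor:equipolar}
Let $p$ and $\tilde p$ satisfy (H1-2). Let $\Gamma$ and $\tilde\Gamma$ be the
corresponding Galton-Watson trees conditioned to be infinite.
\begin{itemize}
\item[(i)] If $c\,\theta_p\leq\theta_{\tilde p}$ for some $c>0$, then a.s. there
exists a finite constant $A$ such that
$\rP(\Gamma;B)\leq A\,\rP(\tilde\Gamma;B)$ for all Borel sets $B$.
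\item[(ii)] Otherwise, there exists a deterministic product set which is a.s.
polar for $\tilde\Gamma$ and a.s. not polar for $\Gamma$.
\end{itemize}
In particular, $\Gamma$ and $\tilde\Gamma$ are a.s. equipolar if
$\theta_p\asymp\theta_{\tilde p}$, and a.s. not equipolar otherwise.
\end{cor}

\begin{rem}
Theorem \ref{theo:quenched} applies for instance to the probability that the
root is connected to generation $n$ in Bernoulli percolation on $\Gamma$,
uniformly in $n$ and in the parameter. For critical and near-critical
percolation, exact asymptotics are known under stronger assumptions on $p$, see
\cite{mpr,av}.
\end{rem}

The lower bound is proved in Section \ref{sec:lower}. Section \ref{sec:aux}
introduces a functional $y$ which is bounded by a multiple of $u_p$, and Section
\ref{sec:upper} bounds $\rP(\Gamma;\cdot)$ by a multiple of $y$. In those three
sections we assume (H1-2) and $p_0=0$, and we use the notations of Section
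\ref{sec:words}.

\subsection{The lower bound}
\label{sec:lower}

\begin{lem}
\label{lem:lower}
A.s., there exists $r(\Gamma)>0$ such that
$\rP(\Gamma;B)\geq r(\Gamma)\,u_p(B)$ for all sets $B$ of finite depth.
\end{lem}

\begin{proof}
We fix $K$ such that $\P(W_*>0)>0$. For $a\in\ca$ and $s\in[0,1]$, we set:
\[
\beta_a(s)=\frac1{m_a}\,\E\Big[\ind_{E_a}\sum_{i=0}^{\xi-1}(1-s)^i\Big]\in(0,1].
\]
We have $s\sum_am_a\beta_a(s)=g(s)$ and $\sum_am_a\beta_a(s)\geq1$. Let us check
that:
\begin{equation}
\label{eq:beta}
e_a\,s\,\beta_a(s)\leq4K\,m_a\,(1-\beta_a(s)).
\end{equation}
By concavity of $i\mapsto1-(1-s)^i$, we have for $k\geq1$:
\[
\sum_{i=0}^{k-1}\big(1-(1-s)^i\big)\geq\frac k2\big(1-(1-s)^{k-1}\big)
\geq\frac k4\min((k-1)s,1).
\]
For $k\leq K$ the right-hand side is at least $k(k-1)s/(4K)$, which gives
\eqref{eq:beta} for $a=1$. For $a>K$, use that $e_a=(a-1)m_a$ and
$(a-1)s\beta_a(s)\leq\min((a-1)s,1)$.

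Let $B$ have depth $N$, with $u_p(B)>0$, and recall \eqref{eq:u}. We consider the
weighted number of successful vertices:
\[
M^\circ=\sum_{|v|=N}\ind_B(w(v))\prod_{i<N}\beta_{a(v_i)}\big(u(w(v_{i+1}))\big),
\]
and the same sum $M$ restricted to the vertices $v$ whose word is admissible. If
$M>0$, then $B$ is hit.

Let $M_1(w)$ and $M_2(w)$ be the first two annealed moments of $M^\circ$ when
$B$ is replaced by $B_w$. They are equal to $\ind_B(w)$ if $|w|=N$. For $|w|<N$,
writing $s=u(wx)$, the branching property gives:
\begin{align*}
M_1(w)&=\int_0^1\sum_am_a\beta_a(s)\,M_1(wx)\,dx,\\
M_2(w)&=\int_0^1\sum_a\beta_a(s)^2\big(m_aM_2(wx)+e_aM_1(wx)^2\big)\,dx.
\end{align*}
By backward induction we get $M_1=u$ and, thanks to \eqref{eq:beta},
$M_2\leq4Ku$.

We now compute the moments of $M$ with $\Gamma$ fixed. We have:
\[
\rE[M]=\int_B\ \sum_{\sigma=(a_0,\ldots,a_{N-1})\text{ admissible}}W(\sigma)
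\prod_{i<N}m_{a_i}\beta_{a_i}\big(u(w|_{i+1})\big)\,dw.
\]
For fixed $w$, the product is proportional to the distribution of a word with
independent letters, each equal to $a$ with probability at most $m_a$. This word
is moderate, so it is admissible with probability at least $1/2$ by Lemma
\ref{lem:moderate}. Hence $\rE[M]\geq W_*M_1(\emptyset)/2=W_*u_p(B)/2$.

The contribution of a pair of vertices to $\rE[M^2]$ depends only on their words
and on the generation of their most recent common ancestor. By definition of
$V^*$, we get:
\[
\rE[M^2]\leq V^*\,\E\big[\rE[M^2]\big]\leq4KV^*u_p(B).
\]
The Cauchy-Schwarz inequality then gives:
\[
\rP(\Gamma;B)\geq\frac{W_*^2}{16KV^*}\,u_p(B).
\]
By Lemmas \ref{lem:W} and \ref{lem:V}, the property stated in the Lemma holds
with positive probability.

If it holds for $\Gamma_v$ with constant $r$, where $v$ is a child of the root,
then by \eqref{eq:u}:
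\[
\rP(\Gamma;B)\geq\int_0^1\rP(\Gamma_v;B_x)\,dx\geq r\int_0^1u_p(B_x)\,dx
\geq\frac rm\,u_p(B).
\]
So it holds for $\Gamma$ as soon as it holds for one of its sub-trees $\Gamma_v$.
The sub-trees rooted in generation $n$ are independent copies of $\Gamma$, and
their number goes a.s. to infinity. Therefore the property holds a.s.
\end{proof}

\subsection{An auxiliary recursion}
\label{sec:aux}
We set $b=1-\expp{-\ep}$ and $\omega(x)=(1-\expp{-bx})/b$. For a random variable
$\kappa$ with values in $[0,1]$, we set $F(\kappa)=-b^{-1}\log\rE[\expp{-b\kappa}]$.
We have:
\begin{equation}
\label{eq:F}
(1-b)\,\rE[\kappa]\leq\rE[\omega(\kappa)]\leq F(\kappa)
\leq\rE[\kappa]-\frac b6\,\Var(\kappa).
\end{equation}
The first two inequalities are elementary. For the last one, notice that for
$t\in[0,1]$ the second derivative of $t\mapsto\log\rE[\expp{-t\kappa}]$ is the
variance of $\kappa$ under a probability measure with density at least $1/3$.

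Let $B$ have depth $N$ and let $U$ be uniform on $[0,1]$. We define
$y(w)\in[0,1]$ by $y(w)=\ind_B(w)$ if $|w|=N$ and, if $|w|<N$:
\begin{equation}
\label{eq:y}
y(w)=\sum_{a\in\ca}q_aF(\kappa_a(wU)),
\quad\text{with}\quad\kappa_a(w')=\min(d_a\,y(w'),1).
\end{equation}
We set $y(B)=y(\emptyset)$, so that $y(w)=y(B_w)$. Since the constants $0$ and $1$
are fixed by \eqref{eq:y}, $y(B)$ does not depend on the choice of $N$.

We give two lower bounds on $y(w)$ for $|w|<N$. Set $m_*=m\expp{-2\ep}$, so that
$1<m_*\leq(1-b)m_1$ and $m_*^2>m$. Keeping only the letter $1$ in \eqref{eq:y},
we get $y(w)\geq m_*\rE[\min(y(wU),1/d_1)]$. Since $d_1\leq\min(d_a,m)$, we
deduce that for all $a\in\ca$:
\begin{equation}
\label{eq:y-low}
d_a\,y(w)\geq m_*\,\rE[\kappa_a(wU)]
\quad\text{and}\quad
m\,y(w)\geq\rE[y(wU)].
\end{equation}
Next, set $\hat g(s)=\E[\omega(\min(\xi s,1))]$. This function is concave, does
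not depend on $K$, and satisfies the assumptions of Lemma \ref{lem:iter}. By
\eqref{eq:F} and Jensen's inequality on the event $E_1$, we have:
\begin{equation}
\label{eq:y-hatg}
y(w)\geq\rE[\hat g(y(wU))].
\end{equation}

\begin{lem}
\label{lem:y-u}
We have $y(B)\leq C_K\,u_p(B)$ for all sets $B$ of finite depth.
\end{lem}

\begin{proof}
We build from $y$ a sub-solution of \eqref{eq:u}. For $s\in[0,1]$, we set:
\[
h(s)=\sum_aq_a\min(d_as,m)\quad\text{and}\quad
\Xi(s)=\sum_aq_a\min(d_as,m)^2\leq m^2s.
\]
Fix $w$ with $|w|<N$ and write $y=y(w)$, $Y=y(wU)$, $\kappa_a=\kappa_a(wU)$ and
$\eta_a=\min(d_aY,m)-\kappa_a\in[0,m-1]$. We set:
\[
G_1=\sum_aq_a\Var(\kappa_a)\quad\text{and}\quad G_2=\sum_aq_a\rE[\eta_a].
\]
By \eqref{eq:F}, we have:
\begin{equation}
\label{eq:gain}
y\leq\rE[h(Y)]-\frac b6\,G_1-G_2.
\end{equation}
We have $\min(d_aY,m)^2\leq\kappa_a^2+2m\eta_a$, and \eqref{eq:y-low} gives
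$m_*\rE[\kappa_a]\leq\min(d_ay,m)$. Therefore:
\begin{equation}
\label{eq:debt}
\rE[\Xi(Y)]\leq m_*^{-2}\,\Xi(y)+G_1+2mG_2.
\end{equation}
Let $A=b/(6m^3)$. Adding $Am_*^2$ times \eqref{eq:debt} to \eqref{eq:gain}, we
obtain:
\begin{equation}
\label{eq:sub}
y-A\,\Xi(y)\leq\rE\big[h(Y)-Am_*^2\,\Xi(Y)\big].
\end{equation}

Let $\delta=\min(1,2A(m_*^2-m)/K^2)$. We have
$1-(1-\delta s)^k\geq\delta x-\delta^2x^2/2$ for any $x\in[0,ks]$. We take
$x=\min(ks,m)$ if $k>K$, and $x=ks$ if $k\leq K$. Since $s\leq d_1s\leq m$, we
get:
\[
g(\delta s)\geq\delta h(s)-\frac{\delta^2K^2}2\,\Xi(s).
\]
Set $J(s)=\delta(s-A\,\Xi(s))$, which belongs to $[\delta s/2,\delta s]$. As $g$
is $m$-Lipschitz, the choice of $\delta$ gives:
\[
g(J(s))\geq g(\delta s)-\delta mA\,\Xi(s)
\geq\delta\big(h(s)-Am_*^2\,\Xi(s)\big).
\]
With \eqref{eq:sub}, we get $J(y(w))\leq\rE[g(J(y(wU)))]$. Since
$J(y(w))\leq u(w)$ for $|w|=N$, a backward induction in \eqref{eq:u} gives
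$J(y(B))\leq u_p(B)$. Thus $y(B)\leq2u_p(B)/\delta$.
\end{proof}

\subsection{The upper bound}
\label{sec:upper}

\begin{lem}
\label{lem:upper}
For $K$ large enough, there exists an integrable random variable $R_\infty$
such that $\rP(\Gamma;B)\leq R_\infty\,y(B)$ for all sets $B$ of finite depth.
\end{lem}

\begin{proof}
For a tree $T$ with no leaf, let $R_N(T)$ be the smallest constant such that
$\rP(T;B)\leq R_N(T)\,y(B)$ for all sets $B$ of depth $N$. It depends only on
the first $N$ generations of $T$, it is non-decreasing in $N$, and $R_0=1$. The
union bound and \eqref{eq:y-low} give, for $B$ of depth $N\geq1$:
\begin{equation}
\label{eq:union}
\rP(T;B)\leq\sum_{|v|=1}\int_0^1\rP(T_v;B_x)\,dx
\leq m\sum_{|v|=1}R_{N-1}(T_v)\;y(B).
\end{equation}
In particular $\bar R=\E[R_N(\Gamma)]$ is finite. We shall prove that, with
constants which do not depend on $N$:
\begin{equation}
\label{eq:closure}
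\bar R\leq C_K+C\gamma\bar R.
\end{equation}
Since $C$ does not depend on $K$ either, we can then choose $K$ such that
$C\gamma\leq1/2$, and the Lemma follows by monotone convergence.

Let $B$ have depth $N\geq1$, with $y(B)>0$. We say that a vertex $v$ is
\emph{active} if the word $\sigma(v)a(v)$ is admissible, and \emph{stopped} if
$\sigma(v)$ is admissible but $\sigma(v)a(v)$ is not. Those notions do not depend
on $B$. The strict ancestors of a stopped vertex $v$ are active, and we have:
\begin{equation}
\label{eq:stopped}
a(v)>K\quad\text{and}\quad0\leq\Delta(\sigma(v))<c(a(v)).
\end{equation}

\medskip\noindent
\textbf{Step 1: change of measure.} The tree $\Gamma$ is fixed in Steps 1 and 2.
An active vertex $v$ with $|v|<N$ is said to be \emph{cut} if
$d_{a(v)}\,y(w(v)U_v)\geq1$. For $|w|<N$, we consider the probability density on
$[0,1]$:
\[
D_a(w,x)=\exp\big(bF(\kappa_a(wU))-b\kappa_a(wx)\big)\leq3.
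\]
We define a distribution $\rQ$ of the labels, generation after generation. If
$v$ is active, $|v|<N$ and no strict ancestor of $v$ is cut, then $U_v$ has
density $D_{a(v)}(w(v),\cdot)$. All the other labels are uniform. For a word
$\sigma=(a_0,\ldots,a_{n-1})$ with $n\leq N$ and $w=(w_0,\ldots,w_{n-1})$, we set:
\[
L_\sigma(w)=\prod_{i<n}D_{a_i}(w|_i,w_i)\,\ind_{\{d_{a_i}y(w|_{i+1})<1\}}.
\]
If $v$ is active or stopped and $|v|<N$, then $L_{\sigma(v)}$ is the density of
$w(v)$ under $\rQ$ on the event that no strict ancestor of $v$ is cut.

Let $H$ be the relative entropy of $\rQ$ with respect to $\rP$. It dominates
$\int(\sqrt{d\rP}-\sqrt{d\rQ})^2$. So, for any event $E$, we have
$\sqrt{\rP(E)}\leq\sqrt{\rQ(E)}+\sqrt H$, and thus
$\rP(E)\leq2\rQ(E)+2H/b$.

Consider a ray whose labels are in $B$. If its first $N$ vertices are active, then
the last of them is cut. So, if $B$ is hit, either there is a cut vertex with no
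cut strict ancestor, or there is a stopped vertex $v$, with $|v|<N$ and no cut
ancestor, such that $\Gamma_v$ hits $B_{w(v)}$. In the second case, the labels of
$\Gamma_v$ are uniform under $\rQ$. By the union bound and the chain rule for the
entropy, we get:
\begin{equation}
\label{eq:S1S2}
\rP(\Gamma;B)\leq2\Sigma_1+2\Sigma_2,
\end{equation}
where:
\begin{align*}
\Sigma_1&=\sum_{v\text{ active},\,|v|<N}\int L_{\sigma(v)}(w)\,\psi_{a(v)}(w)\,dw,\\
\Sigma_2&=\sum_{v\text{ stopped},\,|v|<N}\int L_{\sigma(v)}(w)\,\rP(\Gamma_v;B_w)\,dw,
\end{align*}
and:
\[
\psi_a(w)=\int_0^1D_a(w,x)\Big(\frac1b\log D_a(w,x)+\ind_{\{d_ay(wx)\geq1\}}\Big)\,dx\geq0.
\]

By definition of $D_a$ and $\kappa_a$, we have:
\begin{equation}
\label{eq:gibbs}
F(\kappa_a(wU))=\psi_a(w)+d_a\int_0^1D_a(w,x)\,\ind_{\{d_ay(wx)<1\}}\,y(wx)\,dx.
\end{equation}
For any word $\sigma$ with $|\sigma|\leq N$, we set
$\mu(\sigma)=m_\sigma\int L_\sigma(w)\,y(w)\,dw$, and we set $\mu(\sigma)=0$ for
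longer words. For $|\sigma|<N$, we also set
$\nu(\sigma,a)=m_\sigma q_a\int L_\sigma(w)\,\psi_a(w)\,dw$. We deduce from
\eqref{eq:y} and \eqref{eq:gibbs} that, for $|\sigma|<N$:
\[
\mu(\sigma)=\sum_a\nu(\sigma,a)+\sum_a\mu(\sigma a).
\]
As $\mu(\emptyset)=y(B)$, the sum of all the $\nu(\sigma,a)$ is at most $y(B)$.
Furthermore, $\mu(\sigma)/y(B)$ is the probability that some finite random word
begins with $\sigma$. By \eqref{eq:y-low}, the integral in \eqref{eq:gibbs} is at
most $3\rE[\kappa_a(wU)]/d_a\leq3y(w)$. Hence $\mu(\sigma a)\leq3m_a\mu(\sigma)$,
that is, this random word is moderate.

The number of vertices with word $\sigma$ and letter $a$, divided by
$m_\sigma q_a$, is equal to $W(\sigma a)$ if $a>K$, and is at most $2W(\sigma)$ if
$a=1$. Therefore:
\begin{equation}
\label{eq:S1}
\Sigma_1\leq2W^*\sum_{\sigma,a}\nu(\sigma,a)\leq2W^*y(B).
\end{equation}

\medskip\noindent
\textbf{Step 2: each stopped vertex is compared with one of its ancestors.}
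For a vertex $v$, we set:
\[
S(v)=m\sum_{v'\text{ child of }v}R_N(\Gamma_{v'})
\quad\text{and}\quad\ell(v)=\lceil\log_mS(v)\rceil\geq1.
\]
By \eqref{eq:union}, we have $\rP(\Gamma_v;B_w)\leq\min(1,m^{\ell(v)}y(w))$ for
$|w|<N$.

The density $D_a(w,x)$ is a non-increasing function of $y(wx)$. Using Chebyshev's
association inequality, then Jensen's inequality and \eqref{eq:y-hatg}, we get for
$\ell\geq1$:
\[
\int_0^1D_a(w,x)\,\hat g^{\circ\ell}(y(wx))\,dx
\leq\rE\big[\hat g^{\circ\ell}(y(wU))\big]\leq\hat g^{\circ(\ell-1)}(y(w)).
\]
We iterate this inequality and use Lemma \ref{lem:iter}. For a word $\sigma$ of
length $n\leq N$, $0\leq\ell\leq n$ and $\tau=\sigma|_{n-\ell}$, we obtain:
\begin{equation}
\label{eq:charge}
c_p\int L_\sigma(w)\min(1,m^\ell y(w))\,dw
\leq\int L_\sigma(w)\,\hat g^{\circ\ell}(y(w))\,dw\leq\frac{\mu(\tau)}{m_\tau}\cdot
\end{equation}
For $\ell>n$, the case $\ell=n$ shows that the left-hand side is at most
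$m^{\ell-n}y(B)$.

For a vertex $z$, let $X_z$ be the number of its stopped descendants $v$ such that
$\ell(v)=|v|-|z|$. We set:
\[
X(\tau)=\sum_{z;\,\sigma(z)=\tau}X_z
\quad\text{and}\quad
X^\circ=\sum_{v\text{ stopped},\,\ell(v)>|v|}m^{\ell(v)-|v|}.
\]
Those variables depend on $\Gamma$ and $N$ but not on $B$. From \eqref{eq:charge},
we get:
\begin{equation}
\label{eq:S2}
c_p\,\Sigma_2\leq X^\circ\,y(B)+\sum_{\tau\text{ admissible}}\mu(\tau)\,\frac{X(\tau)}{m_\tau}\cdot
\end{equation}

\medskip\noindent
\textbf{Step 3: first moments.} For $a>K$ and $\ell\geq1$, let $\zeta(a,\ell)$ be
$m^\ell$ times the probability that the root $o$ of $\Gamma$ satisfies $a(o)=a$
and $\ell(o)=\ell$. Since $m^{\ell(o)}\leq mS(o)$, we have
$\sum_\ell\zeta(a,\ell)\leq m^2m_a\bar R$. Therefore:
\begin{equation}
\label{eq:Pi}
\sum_{a>K}\sum_{\ell\geq1}\zeta(a,\ell)
\leq\sum_{a>K}\sum_{\ell\geq1}\zeta(a,\ell)\,c(a)\leq\Pi,
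\quad\text{with}\quad\Pi=m^2\gamma\bar R.
\end{equation}
The infinite word with i.i.d. letters of distribution $(m_a/m,\,a\in\ca)$ is
moderate. By \eqref{eq:stopped} and Lemma \ref{lem:moderate} (ii), we get:
\begin{equation}
\label{eq:X0}
\E[X^\circ]\leq\sum_{a>K}\sum_{\ell\geq1}\zeta(a,\ell)
\sum_\sigma\frac{m_\sigma}{m^{|\sigma|}}\,\ind_{\{0\leq\Delta(\sigma)<c(a)\}}
\leq\frac{6\Pi}\ep\cdot
\end{equation}
Let $\lambda(\tau)$ be the mean of $X_z$ for a vertex $z$ with admissible word
$\tau$. By \eqref{eq:stopped} again:
\[
\lambda(\tau)\leq\sum_{a>K}\sum_{\ell\geq1}\zeta(a,\ell)
\sum_{\sigma\in\ca^\ell}\frac{m_\sigma}{m^\ell}\,
\ind_{\{0\leq\Delta(\tau)+\Delta(\sigma)<c(a)\}}.
\]
For fixed $a$ and $\sigma$, the indicator constrains $\Delta(\tau)$ to an interval
of length $c(a)$, and $\sum_{\sigma\in\ca^\ell}m_\sigma=m^\ell$. We apply Lemma
\ref{lem:moderate} (ii) to the moderate word of Step 1, and to the deterministic
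word made only of letters $1$. This gives:
\begin{equation}
\label{eq:lambda}
\sum_{\tau\text{ admissible}}\mu(\tau)\lambda(\tau)\leq\frac{6\Pi}\ep\,y(B)
\quad\text{and}\quad
\sum_{j\geq0}\lambda(1^j)\leq\frac{6\Pi}\ep\cdot
\end{equation}

\medskip\noindent
\textbf{Step 4: fluctuations.} Let $z$ have an admissible word $\tau$ of length
$j>n_0$. We bound $\E[X_z^2]$. By \eqref{eq:Pi}, we have $\E[X_z]\leq\Pi$. Two
distinct stopped vertices are not ancestors of one another, and their most recent
common ancestor $z'$ is active. If $|z'|=j+i$, then
$k_{z'}\leq\expp{\ep(j+i+1)}$ by Lemma \ref{lem:words}. Conditionally on the tree
up to generation $j+i+1$, the sub-trees of the children of $z'$ contribute
independently to $X_z$, each with mean at most:
\[
\sum_{a>K}\sum_{\ell\geq i+1}m^{\ell-i-1}m^{-\ell}\zeta(a,\ell)\leq m^{-i-1}\Pi.
\]
Summing over $z'$, we get:
\[
\E[X_z^2]\leq\Pi+\sum_{i\geq0}m^i\,m\,\expp{\ep(j+i+1)}\,m^{-2i-2}\,\Pi^2
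\leq C\expp{\ep j}(1+\Pi)^2.
\]
Conditionally on the tree up to generation $j$, $X(\tau)$ is a sum of $Z(\tau)$
independent copies of $X_z$. Let $\Lambda_j$ be the maximum of
$|X(\tau)/m_\tau-W(\tau)\lambda(\tau)|$ over the admissible words $\tau$ of length
$j$. By Lemma \ref{lem:words}, we have:
\begin{equation}
\label{eq:Lambda}
\E[\Lambda_j^2]\leq\sum_{\tau\text{ admissible},\,|\tau|=j}
\frac{C\expp{\ep j}(1+\Pi)^2}{m_\tau}\leq C\expp{-15\ep j}(1+\Pi)^2.
\end{equation}

\medskip\noindent
\textbf{Step 5: conclusion.} For each $j$, we have
$\sum_{|\tau|=j}\mu(\tau)\leq y(B)$. For $j\leq n_0$, the only admissible word of
length $j$ is $1^j$. We deduce from \eqref{eq:S1S2}, \eqref{eq:S1}, \eqref{eq:S2}
and the first part of \eqref{eq:lambda} that:
\[
\frac{\rP(\Gamma;B)}{y(B)}\leq4W^*+\frac2{c_p}\Big(X^\circ
+\sum_{j\leq n_0}\frac{X(1^j)}{m_1^j}+\frac{6\Pi}\ep\,W^{**}
+\sum_{j>n_0}\Lambda_j\Big).
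\]
The right-hand side does not depend on $B$, and $\rP(\Gamma;B)=0$ when $y(B)=0$
since $R_N(\Gamma)$ is finite. So it is an upper bound for $R_N(\Gamma)$. We take
the expectation, using Lemma \ref{lem:W}, \eqref{eq:X0}, the second part of
\eqref{eq:lambda} and \eqref{eq:Lambda}. We get $\bar R\leq C_K+C(1+\Pi)$, which
gives \eqref{eq:closure}.
\end{proof}

\section{Heavy tails and capacity}
\label{sec:heavy}

\subsection{The percolation function}
Let $p$ satisfy (H1). For $s\in(0,1]$, we set:
\[
\varphi(s)=m-\frac{g(s)}s=\sum_{j\geq1}\P(\xi>j)\big(1-(1-s)^j\big).
\]
For $\pi>1/m$, $\theta_p(\pi)$ is the solution of $\varphi(\theta)=m-1/\pi$. So the
criterion of Corollary \ref{cor:equipolar} can be checked on the tail of $p$.

\begin{exple}
\label{ex:power}
As $s$ decreases to $0$, $\varphi(s)/s$ increases to $\E[\xi(\xi-1)]/2$. Thus
$\theta_p(\pi)\asymp(\pi-1/m)_+$ if the variance is finite, whereas
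$\theta_p(\pi)=o(\pi-1/m)$ at the critical point otherwise. We recover the theorem
of \cite{pp95} and, under (H2), the one of \cite{p97}.

If $\P(\xi>k)\asymp k^{-\alpha}$ with $\alpha\in(1,2)$, then
$\varphi(s)\asymp s^{\alpha-1}$ and
$\theta_p(\pi)\asymp(\pi-1/m)_+^{1/(\alpha-1)}$. Two such trees are a.s. equipolar
if and only if they have the same parameters $(m,\alpha)$. For a given mean, the
family of polar sets strictly increases as $\alpha$ decreases.
\end{exple}

\begin{exple}
\label{ex:log}
Assume $\P(\xi>k)\sim A/(k\log^3k)$ with $A>0$. Then (H2) holds, and
$\varphi(s)\sim A/(2\log^2s)$ as $s$ goes to $0$. So, as $\pi$ decreases to $1/m$:
\[
\log\frac1{\theta_p(\pi)}\sim\sqrt{\frac{A}{2(m-1/\pi)}}\cdot
\]
Two such trees with the same mean and different values of $A$ are a.s. not
equipolar, although their offspring distributions have comparable tails.
\end{exple}

\subsection{A capacity criterion}
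Let $\alpha\in(1,2]$. For a probability measure $\rho$ on $\Omega$, let $f_n$ be
the density of its first $n$ coordinates, with $f_0=1$. We define its energy by:
\[
I_\alpha(\rho)=\sum_{n\geq0}m^{-n(\alpha-1)}\int_{[0,1]^n}f_n(w)^\alpha\,dw,
\]
with $I_\alpha(\rho)=+\infty$ if one of those densities does not exist. The capacity
of a Borel set $B$ is:
\[
\Capa_\alpha(B)=\sup\big\{I_\alpha(\rho)^{-1/(\alpha-1)};\ \rho(B)=1\big\},
\]
with $\Capa_\alpha(\emptyset)=0$. The case $\alpha=2$ is the one of \cite{e,pp95}.
The idea of comparing a concave recursion on a tree with the recursion satisfied by
a non-linear capacity is due to Pemantle and Peres \cite{pp10}.

\begin{theo}
\label{theo:capacity}
Assume (H1) and $\P(\xi>k)\asymp k^{-\alpha}$ with $\alpha\in(1,2)$. A.s. on
$\{\Gamma\text{ is infinite}\}$, we have $\rP(\Gamma;B)\asymp\Capa_\alpha(B)$
uniformly over the Borel sets $B$. In particular, $B$ is polar for $\Gamma$ if and
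only if it carries no probability measure with finite energy.
\end{theo}

\begin{proof}
By Theorem \ref{theo:quenched}, it is enough to prove that
$u_p\asymp\Capa_\alpha$. The reduction to $p_0=0$ preserves (H2) and the estimate
$\varphi(s)\asymp s^{\alpha-1}$. Set $\beta=\alpha-1$ and:
\[
G(s)=ms\,\big(1+(ms)^\beta\big)^{-1/\beta}.
\]
The function $G$ is increasing, it has the fixed point
$s_*=(1-m^{-\beta})^{1/\beta}$, and we have $G(s)\asymp s$ and
$m-G(s)/s\asymp s^\beta$ on $(0,1]$. So there exists $\delta\in(0,s_*]$ such that
$G(\delta s)\geq\delta g(s)$ and $g(\delta s)\geq\delta G(s)$ on $[0,1]$.

Let $B$ have depth $N$. We set $\phi(w)=s_*\ind_B(w)$ if $|w|=N$, and
$\phi(w)=\int_0^1G(\phi(wx))\,dx$ if $|w|<N$. A backward induction gives
$\delta u\leq\phi\leq u/\delta$. Let us check that
$\Capa_\alpha(B)=h(\emptyset)$, where $h=G\circ\phi$. For $|w|<N$, we have:
\[
h(w)^{-\beta}=1+\Big(m\int_0^1h(wx)\,dx\Big)^{-\beta}.
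\]
Let $\rho$ have finite energy and satisfy $\rho(B)=1$. For $|w|=n$, we set:
\[
I(w)=\sum_{k\geq0}m^{-k\beta}\int_{[0,1]^k}f_{n+k}(ww')^\alpha\,dw'.
\]
We claim that $I(w)\geq f_n(w)^\alpha h(w)^{-\beta}$ a.e., with the convention
$0\times\infty=0$. For $n=N$, this is Jensen's inequality, as $f_N=0$ a.e. outside
$B$. For $n<N$, it follows by backward induction from the identity
$I(w)=f_n(w)^\alpha+m^{-\beta}\int_0^1I(wx)\,dx$ and from H\"older's inequality:
\[
\int_0^1f_{n+1}(wx)^\alpha h(wx)^{-\beta}\,dx
\geq f_n(w)^\alpha\Big(\int_0^1h(wx)\,dx\Big)^{-\beta}.
\]
Thus $I_\alpha(\rho)\geq h(\emptyset)^{-\beta}$. If $h(\emptyset)>0$, equality holds
for the measure under which, given the first $n$ coordinates $w$, the next one has a
density proportional to $h(w\,\cdot)$ if $n<N$, and is uniform if $n\geq N$. So
$\Capa_\alpha(B)=h(\emptyset)\asymp u_p(B)$ for the sets of finite depth.

The energy is lower semi-continuous for the weak convergence, and $\Omega$ is
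compact. Hence $\Capa_\alpha$ is continuous along decreasing sequences of compact
sets. Conditioning $\rho$ on a compact set of mass at least $1-\eta$ multiplies its
energy by at most $(1-\eta)^{-\alpha}$. Hence the capacity of a Borel set is the
supremum of the capacities of its compact subsets. By Section \ref{sec:hitting},
$u_p$ has the same two properties, so the comparison extends to all Borel sets.
\end{proof}

\end{document}
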